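\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[Unit groups with prescribed integral structure]
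{Unramified extensions of number fields with a prescribed unit group over the integral group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an arbitrary finite group. We show that every $\Z[G]$-lattice allowed by Herbrand's unit theorem is, up to a free direct summand, the unit lattice of an unramified $G$-extension of number fields, and that its extension by the roots of unity $\pm1$ can be prescribed as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. For a number field $K$, we write $E_K$ for its unit group and $\mu(K)$ for its group of roots of unity. We ask which $\Z[G]$-modules arise as $E_K$ when $K/k$ runs over the unramified $G$-extensions of number fields. Throughout, ``unramified'' includes the archimedean places. By Herbrand's unit theorem, such a module $C$ satisfies
\begin{equation}\label{H}
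(C\otimes_\Z\Q)\oplus\Q\ \text{ is a free $\Q[G]$-module.}
\end{equation}
Kataoka and Ozaki \cite{KO} proved a $p$-adic converse, up to free direct summands, when $p$ is odd and $G$ is a $p$-group. Our main theorem gives the converse over $\Z$ and for every finite group.

\begin{thm}\label{thm:main}
Let $G$ be a finite group. Let $C$ be a finitely generated $\Z[G]$-module that satisfies \eqref{H} and whose torsion subgroup has order $2$. Then there is an unramified $G$-extension $K/k$ of totally imaginary number fields with
\[
E_K\simeq C\oplus\Z[G]^{\oplus s}
\]
as $\Z[G]$-modules for some $s\ge0$.
\end{thm}

Applying this to the direct sum of $\Z/2\Z$ and a lattice, we obtain the stable classification of unit lattices.

\begin{cor}\label{cor:lattice}
A $\Z[G]$-lattice $C$ satisfies \eqref{H} if and only if $E_K/\mu(K)\simeq C\oplus\Z[G]^{\oplus s}$ for some unramified $G$-extension $K/k$ and some $s\ge0$.
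\end{cor}

\begin{rem}
\begin{itemize}
\item[(1)]
Taking for $G$ a $p$-group with $p$ odd and tensoring with $\Z_p$, we recover \cite[Theorem 1.1]{KO}; see Proposition \ref{prop:padic}. Other groups are treated in \cite[Section 4.2]{KO}, but the results there concern $S$-units for a set $S$ depending on $C$, hold up to projective summands, and require that $|G|$ be odd or that $2$ be inverted.
\item[(2)]
The theorem also prescribes invariants that no completion detects. For example, if $G$ has prime order $p$, then every ideal class of $\Q(\mu_p)$ is the Steinitz class of $E_K/E_k$ for some unramified $G$-extension $K/k$.
\item[(3)]
Restrictions on unit lattices do appear once class groups and ramification are bounded; see Burns--Lim--Maire \cite{BLM} and the discussion in \cite[Section 1]{KO}.
\item[(4)]
The free summand cannot be omitted (Proposition \ref{prop:s0}). We give no bound for $s$. We do not prescribe torsion subgroups of order greater than $2$, and we do not treat extensions with ramified real places.
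\end{itemize}
\end{rem}

The proof in \cite{KO} rests on Ozaki's theorem on $p$-class field towers \cite{Oz}, which concerns $p$-groups and a single prime. We start instead from one unramified extension and change its unit group by successive base changes, one simple module at a time. Three points need attention.

First, the roots of unity have to be controlled at $2$. We specialize a covering of curves to find an extension in which $\{\pm1\}$ is a direct factor of the unit group. We then use quadratic base changes in which the Frobenius of one ramified prime is the relator of a surface group. Second, a base change made for an odd prime $p$ must not disturb the other primes. We arrange this by using non-normal base changes attached to a Frobenius--Wielandt cover of $G$. Third, the same base changes for primes $p\nmid 2|G|$ move the unit group within its genus, by a class that we compute.

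The use of free summands of the unit group to choose tame primes follows Ozaki \cite{Oz} and Hajir--Maire--Ramakrishna \cite{HMR}. The ray class argument in Proposition \ref{prop:odd} goes back to Fr\"ohlich \cite{Fro}, and Kim \cite{Kim} has recently used a close relative of it for $p$-groups. Other sources are credited where they are used.

Section \ref{sec:prelim} collects the tools, Section \ref{sec:proof} proves the theorem, and Section \ref{sec:variants} gives a $p$-adic variant and a counterexample for $s=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and integral representations}

For a finitely generated abelian group $X$, put $X_p=X\otimes\Z_p$ and $d_p(X)=\dim X/pX$. We write $\cE_{L,p}=(E_L)_p$. The absolute Galois group, the id\`ele group, the id\`ele class group and the group of unit id\`eles of $L$ are denoted by $G_L$, $J_L$, $\cC_L$ and $U_L$. We identify $L^\times/L^{\times2}$ with the group $H^1(L,\F_2)$ of quadratic characters; in particular, a square class may be called unramified.

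We call a Galois extension $L/k$ \emph{admissible} if it is unramified, $k$ is totally imaginary, and $\mu(L)=\{\pm1\}$. Then $(E_L\otimes\Q)\oplus\Q$ is free of rank $r(k):=[k:\Q]/2$ over $\Q[\Gal(L/k)]$.

Each of our base changes will produce an abelian extension $L'/L$ whose group is generated by the inertia groups above one prime $v_*$ of $k$. We always take $v_*$ of residue characteristic greater than $[L':\Q]+1$. Then $L(\mu(L'))/L$ is unramified above $v_*$, so $\mu(L')=\mu(L)$.

We use the following facts for a finite group $H$ (see \cite{CR}). The Krull--Schmidt theorem holds over $\Z_p[H]$, and projective $\Z_p[H]$-lattices are determined by their characters. A cohomologically trivial lattice is projective, and an exact sequence of lattices with projective kernel splits. A projective $\Z[H]$-lattice has a free sublattice of finite index prime to any given integer. The group $\Cl(\Z[H])=K_0(\Z[H])/\langle[\Z[H]]\rangle$ is finite, and a projective $\Z[H]$-lattice of rank at least $2$ is determined by its rank and its class. Every finitely generated cohomologically trivial module $X$ has a class $[X]\in\Cl(\Z[H])$. This class is additive in exact sequences, and it vanishes if $X=\Z[H]\otimes X_0$ for an abelian group $X_0$.

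\subsection{Tate sequences}

Let $L/k$ be a Galois extension. Let $\Sigma$ be a finite set of places of $k$ which contains the archimedean and the ramified places and for which the $\Sigma$-class group of $L$ is trivial. By \cite[Chapter II, \S5]{Tate}, there is an exact sequence of finitely generated Galois modules
\begin{equation}\label{eq:tate}
0\to E_{L,\Sigma}\to A\to B\to\Z[\Sigma_L]\to\Z\to0
\end{equation}
with $A$ and $B$ cohomologically trivial. Here $\Sigma_L$ is the set of places above $\Sigma$. The refinement due to Ritter--Weiss \cite{RW} has the following consequence.

\begin{lem}\label{lem:free}
Let $L/k$ be admissible with group $H$, let $p$ be odd, and put $g=d_p(\Cl_L)+|H|$. Then $\cE_{L,p}$ has a free direct summand of rank at least $r(k)-g|H|$.
\end{lem}

\begin{proof}
Put $\Lambda=\Z_p[H]$. By \cite[Corollary 2.2]{KO}, there is an exact sequence $0\to\cE_{L,p}\to P\to\Lambda^f\to M\to0$, where $P$ is projective and $M$ is an extension of the augmentation ideal by $(\Cl_L)_p$. Characters show that $P\simeq\Lambda^{f+r(k)-1}$. As $M$ has $g$ generators, there is also an exact sequence $0\to D\to\Lambda^{g|H|}\to\Lambda^g\to M\to0$. Schanuel's lemma gives $\cE_{L,p}\oplus\Lambda^{g|H|+f}\simeq D\oplus\Lambda^{f+r(k)-1+g}$, and we conclude by Krull--Schmidt.
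\end{proof}

\subsection{Selmer groups}

Let $p$ be any prime and $L/k$ an admissible extension with group $H$. A \emph{marked set} is a finite set $S$ of primes of $k$, not above $p$ and totally split in $L(\mu_p)$, together with a uniformizer $\pi_v\in k_v$ for each $v\in S$. Let $\cN_S\subseteq J_L$ be generated by $J_L^p$, the unit id\`eles with trivial components above $S$, and the elements $\pi_v\in L_w^\times$ for $w\mid v\in S$. Put
\[
X_S=J_L/L^\times\cN_S,\qquad Y_S=(L^\times\cap\cN_S)/L^{\times p},
\]
and let $X_S^\vee$ be the character group of $X_S$.

For a finite $\F_p[H]$-module $A$, let $\Sel_S(A)\subseteq H^1(k,A)$ consist of the classes that are unramified outside $S$ and whose component $k_v^\times\to A$ kills $\pi_v$ for each $v\in S$. Thus $\Sel_S(A)=H^1(\Gal(L_S/k),A)$, where $L_S$ is the class field of $X_S$. Put $A^*=\Hom(A,\mu_p)$, and let $\Sel^*_S(A^*)$ be defined by the orthogonal local conditions. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} reads
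\begin{equation}\label{eq:GW}
\dim\Sel^*_S(A^*)-\dim H^0(k,A^*)=\dim\Sel_S(A)-\dim H^0(k,A)+r(k)\dim A.
\end{equation}

The next lemma is a form of the usual procedure for lowering Selmer ranks (cf.\ \cite{MR}).

\begin{lem}\label{lem:selmer}
Let $\Omega\supseteq L(\mu_p)$ be a finite Galois extension of $k$ whose group has $g$ generators, and suppose $r(k)\ge g+|H|+3$. Then any marked set $S_0$ can be enlarged, by primes that totally split in $\Omega$, to a marked set $S$ such that $\Sel_S(A)$ restricts to zero on $G_\Omega$ for every simple $A$. The number of primes added is at most $\sum_{A\ \mathrm{simple}}\dim\Sel_{S_0}(A)$.
\end{lem}

\begin{proof}
Suppose that some $f\in\Sel_S(A_0)$, with $A_0$ simple, is nonzero on $G_\Omega$. It is enough to lower $\sum_A\dim\Sel_S(A)$ by adding one prime.

Let $A$ be simple and $\lambda\ne0$ a linear form on $A^*$. By \eqref{eq:GW}, we have $\dim\Sel_S^*(A^*)\ge(r(k)-1)\dim A$. Since $A^*$ is simple, the kernel of $f^*\mapsto\lambda\circ f^*|_{G_\Omega}$ lies in $H^1(\Gal(\Omega/k),A^*)$, which has dimension at most $g\dim A$. So the set of $\tau\in G_\Omega$ with $\lambda(f^*(\tau))=0$ for all $f^*\in\Sel_S^*(A^*)$ has measure at most $p^{-(r(k)-1-g)\dim A}$. The sum of these bounds over $\lambda$ and $A$ is at most $|H|p^{-(r(k)-2-g)}<1/2$. Hence there is $\tau\in G_\Omega$ such that $f(\tau)\ne0$ and evaluation at $\tau$ maps $\Sel^*_S(A^*)$ onto $A^*$ for all simple $A$.

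Take $v\notin S$ with Frobenius $\tau$ in a large finite extension, and mark it arbitrarily. By reciprocity, a class in $\Sel_{S\cup\{v\}}(A)$ is orthogonal at $v$ to all unramified classes. It is therefore unramified at $v$, and hence trivial there. Thus $\Sel_{S\cup\{v\}}(A)$ is the kernel of evaluation at $\tau$ on $\Sel_S(A)$, and $f$ has been removed.
\end{proof}

\subsection{R\'edei reciprocity}

Let $p=2$ and let $K/k$ be admissible with group $G$. Let $\chi$ be a quadratic character of $k$ that is ramified exactly at a nonempty marked set $S$ and kills each $\pi_v$. Let $k'=k(\sqrt a)$ be the associated field, $K'=Kk'$, and $\Gal(K'/K)=\langle\sigma\rangle$. We identify $G$ with $\Gal(K'/k')$ and also write $\chi$ for its restriction to $K$.

Let $\cA\subseteq J_{K'}$ be the group of id\`eles whose ideal is $\sigma$-invariant. Then $\Nm\cA=\cN_S$, where $\Nm$ is the norm to $K$. Let $E^-$ be the group of units of $K'$ of norm $1$, and define
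\[
\delta\colon E^-/(E^-)^2\to Y_S,\qquad x^{1-\sigma}\mapsto\Nm x\quad(x\in K'^\times\cap\cA).
\]
Note that $\delta(-1)=-a$. Put $X_S^0=\ker(\chi\colon X_S\to\F_2)$. The following is a version of R\'edei's reciprocity law; see \cite{Ste}, and \cite{Smi, Mor} for similar formulas governing Cassels--Tate pairings.

\begin{lem}\label{lem:redei}
There is a $G$-homomorphism $\theta\colon Y_S\to X_S^0$ with the following properties.
\begin{itemize}
\item[(1)] If $\theta$ is surjective, then $\ker\theta=\im\delta$.
\item[(2)] Let $y\in K^\times\cap\cN_S$, and let $\beta$ be an unramified quadratic character of $K$ that is trivial above $S$. There is a cochain $\gamma\colon G_K\to\F_2$ with $d\gamma=\beta\cup y$. For any such $\gamma$, if all primes not above $S$ at which $y$ or $\gamma$ is ramified split in $K'$, then
\begin{equation}\label{eq:redei}
\beta(\theta(y))=\sum_{w\nmid S}\tfrac12\ord_w(y)\,\beta(\Fr_w)+\sum_{w\mid S}\inv_w(\chi\cup\gamma)\quad\text{in }\F_2.
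\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(1) The element $\sigma$ acts by inversion on the finite group $A=J_{K'}/K'^\times\cA$. By class field theory, the norm identifies $A/A^2$ with $X_S^0$. Let $y=\Nm\alpha\in K^\times$ with $\alpha\in\cA$. By the Hasse norm theorem and Hilbert's Theorem 90, we can write $y=\Nm x$ with $x=\alpha c^{1-\sigma}\in K'^\times$ and $c\in J_{K'}$. An id\`ele $c'$ with $c'^{1-\sigma}\in\cA$ lies in $\cA$. Hence the class of $c$ in $A$ depends only on $y$. This class lies in $A[2]$, and it is trivial exactly when $y\in\Nm(K'^\times\cap\cA)$. Put $\theta(y)=\Nm c$. If $\theta$ is surjective, then $A[2]\to A/A^2$ is surjective, hence bijective, and (1) follows.

(2) The classes $\beta\cup y$ and $\chi\cup\beta$ vanish locally, hence globally. Choose $\epsilon$ with $d\epsilon=\chi\cup\beta$. Its restriction to $K'$ is a character satisfying $\epsilon+\epsilon^\sigma=\beta$, so
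\[
\beta(\theta(y))=\epsilon(c^{1-\sigma})=\epsilon(\alpha).
\]
The cochain $\epsilon\cup y+\chi\cup\gamma$ is a cocycle, and its invariants have sum zero. Therefore
\[
\beta(\theta(y))=\sum_wt_w,\qquad t_w=\epsilon(\alpha_w)+\inv_w(\epsilon\cup y+\chi\cup\gamma),
\]
where $w$ runs over the primes of $K$. Adding a local character $\lambda$ to $\epsilon$ changes both terms of $t_w$ by $\lambda(y)$. So $t_w$ may be computed from any local solution of $d\epsilon=\chi\cup\beta$.

If $w\mid S$, then $\epsilon=0$ is a local solution, and $t_w=\inv_w(\chi\cup\gamma)$. If $w\nmid S$, then $\alpha$ has valuation $m=\frac12\ord_w(y)$ at each prime above $w$. For split $w$ we again take $\epsilon=0$. The characters at the two primes above $w$ are then $0$ and $\beta$, so $t_w=m\beta(\Fr_w)$. For inert $w$ we take $\epsilon$ unramified. The invariant then vanishes, and $t_w=m\,\epsilon(\Fr_w^2)=m\beta(\Fr_w)$.
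\end{proof}

\subsection{Frobenius--Wielandt covers}

Scoppola \cite{Sco} showed that every group of prime power order is a Frobenius--Wielandt complement. We need a statement of this kind for all finite groups. The proof adapts a construction of Malestein--Putman \cite[Section 2]{MP}.

\begin{lem}\label{lem:FW}
For any finite group $G$, there is a surjection of finite groups $H\to G$, with $|H|$ and $|G|$ having the same prime divisors, and a nonzero idempotent $e_p\in\Z_p[H]$ for each prime $p$, with the following property. If the image of $h\in H$ in $G$ has order not a power of $p$, then $h-1$ acts bijectively on $\Z_p[H]e_p$.
\end{lem}

\begin{proof}
Write $G=\Phi/\cR$ with $\Phi$ free of finite rank. For a prime $\ell$ dividing $|G|$, let $I$ be the augmentation ideal of $\F_\ell[\cR]$. Put $M=I/I^2=\cR^{\mathrm{ab}}\otimes\F_\ell$, and choose a power $m\ge\dim M$ of $\ell$. Since $\cR$ is free, $I^m/I^{m+1}=M^{\otimes m}$. The finite $\ell$-group $N_\ell=\cR/(\cR\cap(1+I^{m+1}))$ contains the image $Z_\ell$ of $\cR\cap(1+I^m)$, and $z\mapsto z-1$ embeds $Z_\ell$ in $M^{\otimes m}$. Embed $M$ in $\F_{\ell^m}$. The norm to $\F_\ell$ is a form of degree $m$, so there is a linear form $\psi_\ell$ on $M^{\otimes m}$ with $\psi_\ell(u^{\otimes m})\ne0$ for all nonzero $u\in M$. Let $H$ be the quotient of $\Phi$ by the kernel of $\cR\to\prod_\ell N_\ell$.

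Suppose that $x\in\Phi$ has order $\ell$ in $G$. The group $\langle x\rangle\cR$ is free, so its quotient map to $\langle x\rangle\cR/\cR\simeq\Z/\ell$ lifts to $\Z/\ell^2$. Hence $x^\ell$ has nonzero class $u$ in $M$. The $N_\ell$-component $z$ of $x^{\ell m}$ is then the element $u^{\otimes m}$ of $Z_\ell$, so $\psi_\ell(z)\ne0$. The same holds for all conjugates of $z$.

Regard $\psi=\prod_{\ell\ne p}\psi_\ell$ as a $\overline{\Q}_p^\times$-valued character of the normal subgroup $Z=\prod_{\ell\ne p}Z_\ell$. Let $e_p\in\Z_p[Z]$ be the idempotent of its Galois orbit. For $\ell\ne p$ and $z$ as above, $z-1$ is bijective on $\Z_p[H]e_p$. Each $h$ in the statement has such a $z$ among its powers.
\end{proof}

From now on $H\to G$ is such a cover, and $N$ is its kernel.

\begin{lem}\label{lem:invisible}
Let $V=(\Z/p^n)[H]e_p$ and let $\ell\ne p$ be a prime. Let $X$ be a finitely generated $\Z_\ell[V\rtimes H]$-module with $X^V=0$.
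\begin{itemize}
\item[(1)] If $X$ is torsion-free, then $X^N$ is projective over $\Z_\ell[G]$.
\item[(2)] If $p\nmid|G|$, then $X^N\simeq\Z[G]\otimes X_0$ for a $\Z_\ell$-module $X_0$. The same is true of $\coker(X^N\to X'^N)$ for any homomorphism $X\to X'$ of such modules.
\end{itemize}
\end{lem}

\begin{proof}
Put $\mathcal O=\Z_\ell[\mu_{p^n}]$. The module $\mathcal O\otimes_{\Z_\ell}X$ is the sum of its eigenspaces for the nontrivial characters of $V$. By Lemma \ref{lem:FW}, the stabilizer in $H$ of such a character maps to a $p$-subgroup of $G$. So $\mathcal O\otimes_{\Z_\ell}X^N$ is, functorially in $X$, a direct sum of modules induced from $p$-subgroups of $G$. This gives (1).

In (2) these subgroups are trivial. Hence a direct sum of copies of the module in question is a direct sum of modules $\Z_\ell[G]$ and $(\Z/\ell^j)[G]$. The projective cover of the trivial module occurs exactly once in $\Z_\ell[G]$, so Krull--Schmidt shows that the module itself has this form.
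\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We fix $G$ and $C$ as in Theorem \ref{thm:main}, and let $\rho$ be the rank of the free module in \eqref{H}.

\subsection{The initial extension}

\begin{prop}\label{prop:start}
For any finite group $\cG$, there are admissible $\cG$-extensions $\tilde L/k$, with $r(k)$ arbitrarily large, that have a $\cG$-invariant homomorphism $E_{\tilde L}\to\{\pm1\}$ sending $-1$ to $-1$.
\end{prop}

\begin{proof}
Embed $\cG$ in a symmetric group $\mathfrak S_n$ with $n\ge2$. Take a Morse polynomial $f\in\Q[z]$ of degree $n$ with $n$ distinct rational roots. The splitting field of $f(z)-t$ is a regular $\mathfrak S_n$-extension of $\Q(t)$ with ramification indices dividing $2n$ (see \cite[\S4.4]{Ser}). Adjoin a $2n$-th root of a squarefree polynomial $h(t)\in\Q[t]$ that has degree prime to $2n$, satisfies $h(0)=1$, and vanishes at all finite branch points and at some other point. We obtain a smooth projective geometrically connected curve $X/\Q$, on which $\cG$ acts freely by Abhyankar's lemma. The invariant function $t$ has only simple zeros, and at least four of them are rational. Let $b$ be a rational zero.

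Let $n_0$ be a multiple of $4$ and of all primes of bad reduction of $X$, and take a prime $q\equiv-1\pmod{n_0}$. Choose $\tau\in G_\Q$ that is a Frobenius of $q$ on the maximal extension unramified outside $n_0\infty$ and inverts $\mu_\ell$ for every prime $\ell\nmid n_0$. Then $\pm1$ are the only roots of unity fixed by $\tau$. The Jacobian of $X$ has finitely many $\F_q$-points, so $\tau-1$ is surjective on $H^1(X_{\overline\Q},\Q_2/\Z_2)$.

For $1\ne g\in\cG$, put $U_g=X\setminus\{b,gb\}$. The residue sequence
\[
0\to H^1(X_{\overline\Q},\Q_2/\Z_2)\to H^1(U_{g,\overline\Q},\Q_2/\Z_2)\to\Q_2/\Z_2(-1)\to0
\]
shows that the middle term has a $\tau$-invariant element whose residues at $b$ and $gb$ have order $2$. These elements are invariant under $G_{k_1}$ for a number field $k_1$ fixed by $\tau$, so that $\mu(k_1)=\{\pm1\}$. Since $U_g$ has a rational point, they come from classes $\alpha_g\in H^1(U_{g,k_1},\Q_2/\Z_2)$. If $(t)$ denotes the class of the covering given by $\sqrt t$, then $\alpha_g-(t)$ is unramified at $b$ and $gb$.

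Choose a finite set $\Sigma$ of primes of $k_1$, containing those above $2$, outside which this situation spreads out. That is, $X$ has a smooth proper model with free $\cG$-action; $t$ is finite on it and \'etale above $0$; $\alpha_g$ extends to the complement of the sections $b$ and $gb$; and $\alpha_g-(t)$ extends to a neighbourhood of these sections.

Put $\xi=1/t$ and fix an integer $\xi_0$ that is not a branch point of $\xi$. Choose a totally imaginary extension $k_2/k_1$ of large degree $d$ such that, over each completion of $k_2$ above $\Sigma$, all points of $X$ with $\xi=\xi_0$ are rational and all $\alpha_g$ vanish at them. This is possible by weak approximation on the coefficients of a defining polynomial. We also impose the factorization types $(d)$ and $(1,d-1)$ at two further primes. Then $k_2/k_1$ is not normal and has no proper intermediate field, so $\mu(k_2)=\{\pm1\}$.

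Take a prime $\mathfrak t$ of $k_2$, not above $\Sigma$, whose norm is $3$ modulo $4$. Take $\xi_1\in k_2$ with $\ord_{\mathfrak t}(\xi_1)=-1$ that is integral at all other primes and so close to $\xi_0$ above $\Sigma$ that its fibre has the same local properties there. Let $\mu_j$ contain all roots of unity of degree at most $\deg(t)[k_2:\Q]$. By Hilbert's irreducibility theorem, after adding a suitable highly divisible integer to $\xi_1$, we may assume that the fibre $\xi=\xi_1$ is irreducible over $k_2(\mu_j)$. Let $\tilde L$ be the residue field of this fibre over $k_2$, and put $k=\tilde L^{\cG}$. Then $\mu(\tilde L)=\{\pm1\}$. The extension $\tilde L/k$ is unramified outside $\Sigma$ and split above $\Sigma$, so it is admissible.

Outside $\Sigma$, our point of $X(\tilde L)$ can meet the section $gb$ only above $\mathfrak t$. By Hensel's lemma it does so at exactly one prime $w_g$, and $\tilde L_{w_g}=k_{2,\mathfrak t}$. The primes $w_g$ $(g\in\cG)$ form one $\cG$-orbit. Thus $\alpha_g$ specializes to a character of $\tilde L$ that is unramified outside $w_1$ and $w_g$, and that is the quadratic residue symbol on the local units at these two primes. Reciprocity gives $(\frac u{w_1})=(\frac u{w_g})$ for all $u\in E_{\tilde L}$. Hence $u\mapsto(\frac u{w_1})$ is the required homomorphism.
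\end{proof}

\subsection{The prime $2$}

Put $n=|G|$. Let $\Phi$ be the free group on $a_1,b_1,\dots,a_n,b_n$. Map it onto $G$ by sending the $a_i$ to the elements of $G$ and the $b_i$ to $1$, and let $\cR$ be the kernel. Let $\cR_1$ be generated by the squares in $\cR$, and $\cR_2$ by the squares in $\cR_1$.

The group $\Phi$ is the fundamental group of an orientable surface with one boundary curve $\omega=\prod_i[a_i,b_i]$, and $\omega\in\cR$. The covering associated with $\cR$ has $|G|$ boundary curves, so
\begin{equation}\label{eq:surface}
\cR=\Big\langle x_j,\ x_j',\ \omega_g\ (g\in G)\ \Big|\ \prod_j[x_j,x_j']=\prod_g\omega_g\Big\rangle,
\end{equation}
where $\omega_g$ is the conjugate of $\omega$ by a lift of $g$. Put $W=\Hom(\cR,\F_2)$, and let $W_0$ be the subspace killing all $\omega_g$. Two facts follow from \eqref{eq:surface}.
\begin{itemize}
\item[(a)] The vectors $(\beta(\omega_g))_g$ for $\beta\in W$ are exactly the vectors with sum zero.
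\item[(b)] For $\beta,\beta'\in W_0$, choose a cochain $\gamma$ on $\cR$ with $d\gamma=\beta\cup\beta'$. Then $(\beta,\beta',\gamma)$ is a homomorphism to the Heisenberg group over $\F_2$, so it factors through $\cR/\cR_2$, and
\[
\sum_g\gamma(\omega_g)=\sum_j\big(\beta(x_j)\beta'(x_j')+\beta(x_j')\beta'(x_j)\big).
\]
This is a nondegenerate pairing on $W_0$.
\end{itemize}

In this subsection we consider an admissible extension $\tilde L/k$ with subfields $K\subseteq K_1\subseteq K_2$ whose groups over $k$ are $G$, $\Phi/\cR_1$ and $\Phi/\cR_2$. Thus $W$ is the subgroup of $K^\times/K^{\times2}$ with $K_1=K(\sqrt W)$, and $K_1/K$ is the maximal elementary abelian subextension of $K_2/K$. We shall maintain the condition
\begin{equation}\label{eq:star}
W\cap E_K/E_K^2=0.
\end{equation}

\begin{prop}\label{prop:two}
Assume \eqref{eq:star} and $r:=r(k)\ge4|G|+4$. Let $E'\supseteq E_K$ be a $\Z[G]$-module with torsion subgroup $\{\pm1\}$ such that $E'/E_K$ is zero or a simple $\F_2[G]$-module. Suppose that no nontrivial class in $\Delta=E'^2/E_K^2$ is unramified. Then there is a quadratic extension $k'/k$ such that, with $K'=Kk'$, the following hold.
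\begin{itemize}
\item[(1)] The extension $\tilde Lk'/k'$ is admissible, has the same group as $\tilde L/k$, and satisfies \eqref{eq:star}.
\item[(2)] We have $\cE_{K',2}\simeq(E'\otimes\Z_2)\oplus\Z_2[G]^r$. In the last summand modulo squares, the unramified classes form a module that embeds in $\F_2[G]$.
\end{itemize}
\end{prop}

\begin{proof}
Write $E=E_K$. The assumption on torsion shows that squaring gives $E'/E\simeq\Delta$ and that $-1\notin\Delta$.

\emph{Step 1: a marked set.} By \eqref{eq:star}, the fields $K_2$ and $K(\sqrt E)$ are linearly disjoint over $K$. Put $\Omega=K_2(\sqrt\Delta,\sqrt{-1})$; its group over $k$ has $3|G|+1$ generators. Choose a prime $v_0$ that totally splits in $K_2(\sqrt\Delta)$ but not in $\Omega$. Add primes that totally split in $\Omega$ until the units that are squares above all the chosen primes are exactly those in $E'^2$. Mark these primes arbitrarily, and enlarge the set to $S$ by Lemma \ref{lem:selmer} applied to $K/k$. With $Y=Y_S$, we have
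\begin{equation}\label{eq:Y}
W\subseteq Y,\qquad Y\cap E/E^2=\Delta.
\end{equation}

We claim that $X_S^\vee=W$. Clearly $W\subseteq X_S^\vee$. Lifting the generators of $\Phi$ splits the surjection $\Gal(K_S/k)\to\Phi/\cR_1$. If its kernel had a simple quotient $A$, we would obtain a class in $\Sel_S(A)$ that is nonzero on $G_{K_1}$. This class vanishes on $G_\Omega$, so $X_S^\vee$ would contain an element of $W\oplus\Delta\oplus\langle-1\rangle$ outside $W$. But an element involving $-1$ does not kill $\pi_{v_0}$, and an element of $W\oplus\Delta$ outside $W$ is ramified above $2$. This proves the claim.

\emph{Step 2: the structure of $Y$.} For a finite $\F_2[G]$-module $A$, a cocycle $G_k\to A^*$ restricts on $G_K$ to a $G$-homomorphism $A\to K^\times/K^{\times2}$. Let $Z(A)$ and $Z_0(A)$ be the spaces of cocycles for which this map has image in $Y$ and in $W$, respectively. Both are left exact contravariant functors of $A$.

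We have $Z_0(A)=Z^1(\Phi,A^*)$, which has dimension $2n\dim A$. The space $Z(A)$ consists of the cocycles with class in $\Sel_S^*(A^*)$. Indeed, for $v\notin S$ the unramified classes in $H^1(k_v,A)$ are the corestrictions of those in $H^1(K_w,A)$, so the orthogonal condition can be tested over $K_w$. By Step 1, $\Sel_S(A)=H^1(\Phi,A)$. Hence \eqref{eq:GW} gives $\dim Z(A)=(2n+r)\dim A$.

It follows that $Z_0$, $Z$ and $Z/Z_0$ are exact. The natural map
\[
Z(A)/Z_0(A)\to\Hom_G(A,Y/W)
\]
is bijective for free $A$ by Shapiro's lemma, hence for all $A$ by left exactness. So $Y/W$ is injective with $\dim\Hom_G(A,Y/W)=r\dim A$. We may therefore identify $Y/W$ with $P/2P$, where $P=\Z[G]^r$.

Let $\iota\colon E'/E\simeq\Delta\hookrightarrow P/2P$ be the resulting embedding. Extend the inclusion of $E$ to a homomorphism of groups $j\colon E'\to\overline k^\times$. Its coboundary $\partial j$ lies in $Z(E'/E)$ and induces $\iota$. By the exactness of $Z_0$, there is $\eta\in Z(P/2P)$ that induces the identity of $P/2P$ and satisfies $\iota^*\eta=\partial j$. By Shapiro's lemma and Hilbert's Theorem 90, $\eta=\partial j_1$ for some $j_1\in\Hom(P,\overline k^\times)$. Then $y=j_1^2$ is a $G$-homomorphism $P\to K^\times$. Its image $Y_1$ modulo squares satisfies
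\[
Y=W\oplus Y_1,\qquad\Delta\subseteq Y_1\simeq\F_2[G]^r.
\]
Let $y_1,\dots,y_r\in K^\times$ be the images of a basis of $P$.

\emph{Step 3: the last prime.} Since $\eta$ is surjective on $G_{K_2}$, the images of $a_i$ and $b_i$ in $\Gal(K_2/k)$ lift to the subgroup of $G_k$ on which $\eta$ vanishes. These lifts define a lift $\tilde\omega\in G_K$ of $\omega$. It fixes $\sqrt{Y_1}$ and is a product of commutators of $G_k$.

Choose a basis $(\beta_l)$ of $W_0$ and cochains $\gamma_{il}$ on $G_K$ with $d\gamma_{il}=\beta_l\cup y_i$. Let $T\supseteq S$ be a finite set of primes that generates $\Cl_k$, contains the primes above $2$, and outside which all $\gamma_{il}$ are unramified. For $v\in S$, let $\chi_v$ be the ramified quadratic character of $k_v$ that kills $\pi_v$. A $T$-unit of $k$ that is a square in $K_2(\sqrt Y)$ has its class in $Y$, so every $\chi_v$ kills it. Hence there is $\tau_0\in G_{K_2(\sqrt Y)}$ whose Kummer symbol on the $T$-units of $k$ is $\sum_{v\in S}\chi_v$.

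Let $\kappa\in[G_{K_2},G_K]$, to be specified below, and put $\tau=\tau_0\tilde\omega\kappa$. Choose $v_*\notin T$ with Frobenius $\tau$ in a sufficiently large finite extension. The quadratic residue symbol at $v_*$ equals $\sum_{v\in S}\chi_v$ on the $T$-units. So there is a quadratic character $\chi$ of $k$ that is ramified exactly at $S'=S\cup\{v_*\}$, equals $\chi_v$ at $v\in S$, and is trivial at $T\setminus S$. Let $k'=k(\sqrt a)$ be its field. Then $\tilde Lk'/k'$ is admissible with the same group. Mark $v_*$ by a uniformizer killed by $\chi$, and let $\theta$ and $\delta$ be the maps attached to $S'$. Note that $W_0\oplus Y_1\subseteq Y_{S'}$.

Let $f\in X_{S'}^\vee$. By reciprocity for the elements of $W$ and by (a), $f$ is ramified either at all primes above $v_*$ or at none. So $f$ or $f+\chi$ lies in $X_S^\vee=W$ and is trivial above $v_*$. Hence $X_{S'}^\vee=W_0\oplus\langle\chi\rangle$, and $X_{S'}^0$ is dual to $W_0$.

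Apply \eqref{eq:redei} to $\beta,\beta'\in W_0$, with $\gamma$ as in (b). The first sum is the value of $\beta$ on an ideal whose square is principal. It vanishes because $\beta$ lifts to a character $\Gal(K_2/K)\to\Z/4$, which is unramified. The terms above $S$ vanish because $S$ splits in $K_2$. The terms above $v_*$ give $\sum_g\gamma(\omega_g)$. By (b), $\theta$ is surjective.

Next apply \eqref{eq:redei} to $\beta_l$ and $y_i$. We obtain
\[
\beta_l(\theta(y_i))=c_{il}+\sum_{g\in G}\gamma_{il}(\tilde g\tau\tilde g^{-1}),
\]
where $\tilde g\in G_k$ lifts $g$, and $c_{il}$ does not depend on $\kappa$ or $v_*$. Multiplying $\kappa$ by $[\nu,\nu']$, with $\nu\in G_{K_2}$ and $\nu'\in G_K$, changes the right side by
\[
\sum_{g\in G}y_i(\tilde g\nu\tilde g^{-1})\,\beta_l(\tilde g\nu'\tilde g^{-1}).
\]
The conjugates of the $y_i$ are independent characters of $G_{K_2}$. Given $i_0$, we may thus choose $\nu$ so that the change is $\beta_l(\nu')$ for $i=i_0$ and zero for $i\ne i_0$. The vector $(\beta_l(\nu'))_l$ is arbitrary. Hence we can choose $\kappa$ so that $\theta(y_i)=0$ for all $i$, and then $\theta(Y_1)=0$.

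\emph{Step 4: the units of $K'$.} By Lemma \ref{lem:redei}(1), $\im\delta$ contains $Y_1\oplus\langle-a\rangle$. This space has dimension $r|G|+1$, as does $E^-/(E^-)^2$. So $\delta$ is an isomorphism onto $Y_1\oplus\langle-a\rangle$. Choose a $G$-homomorphism $x\colon P\to K'^\times\cap\cA$ with $\Nm x=y$. By Nakayama's lemma and a comparison of ranks,
\begin{equation}\label{eq:minus}
\{\pm1\}\times P\to E^-,\qquad(\pm1,z)\mapsto\pm x(z)^{1-\sigma}
\end{equation}
becomes an isomorphism after tensoring with $\Z_2$.

Put $D=\{(e,z)\in E'\times P\mid\iota(e)=z\bmod 2P\}$. Since $\iota$ kills the torsion of $E'$, it lifts to a $G$-homomorphism $E'\to P$. Thus $D\simeq E'\oplus2P$. Because $\iota^*\partial j_1=\partial j$, the map $(e,z)\mapsto j(e)j_1(z)^{-1}$ is a $G$-homomorphism $D\to K^\times$. Define
\[
D\to K'^\times,\qquad(e,z)\mapsto j(e)j_1(z)^{-1}x(z).
\]
The image of $(e,z)$ has square $e^2x(z)^{1-\sigma}$, so it is a unit, and its norm is $e^2$. Norms of units are squares above $S$, so $\Nm E_{K'}\subseteq E'^2$, and $D$ maps onto $\Nm E_{K'}$. On the kernel $\{\pm1\}\times2P$ of this surjection, our map is given by \eqref{eq:minus}. Hence $D\otimes\Z_2\simeq\cE_{K',2}$.

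The summand $2P$ consists of the units $x(z)^{1-\sigma}=x(z)^2/y(z)$. If the class of such a unit is unramified, then $y(z)$ is unramified outside $S$. Suppose also that $y(z)$ has even valuations above $v_0$. As $-1$ is a square at the other primes of $S$, the class of $y(z)$ then lies in $X_S^\vee\cap Y_1=0$. So the valuations above $v_0$ give the embedding required in (2).

Finally we check \eqref{eq:star} for $K'$. Suppose that $b\in K^\times$ has its class in $W$ and that $b=ut^2$ with $u\in E_{K'}$ and $t\in K'^\times$. Then $t\in\cA$, and $b/\Nm t$ is a unit. The class of $\Nm t$ lies in $\im\delta$ and has even valuations above $v_*$, so it lies in $Y_1$. By \eqref{eq:Y}, the class of $b/\Nm t$ lies in $\Delta\subseteq Y_1$. Hence the class of $b$ lies in $W\cap Y_1=0$.
\end{proof}

\begin{cor}\label{cor:two}
Suppose that $\tilde L/k$ has the property in Proposition \ref{prop:start} and that $r(k)\ge\max(\rho,4|G|+4)$. Then, after finitely many quadratic base changes preserving admissibility and the Galois group, $\cE_{K,2}$ is the direct sum of $C_2$ and a free module.
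\end{cor}

\begin{proof}
No unit of $\tilde L$ is conjugate over $k$ to its negative, so \eqref{eq:star} holds. Moreover, $E_K$ is the direct sum of $\{\pm1\}$ and a lattice. Hence there is a chain
\[
\cE_{K,2}\simeq M_0\subset M_1\subset\dots\subset M_m=C_2\oplus\Z_2[G]^{r(k)-\rho}
\]
with simple quotients, in which every term has torsion subgroup of order $2$.

First apply Proposition \ref{prop:two} with $E'=E_K$. Suppose inductively that $\cE_{K,2}=M_i\oplus F\oplus F'$, where $F$ is free and $F'$ is the last summand in Proposition \ref{prop:two}(2). The simple module $\Delta=2M_{i+1}/2M_i$ either has no nontrivial unramified class or consists of unramified classes.

In the latter case, choose an embedding $\Delta\to F'/2F'$ whose image is not unramified. It exists because $F'$ has rank at least $2$. Since $F'/2F'$ is injective and $\Delta$ does not contain $-1$, this embedding is induced by a homomorphism $M_i\to F'$. Replacing the summand $M_i$ by the graph of that homomorphism puts us in the former case.

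We now apply Proposition \ref{prop:two} to the module $E'\supseteq E_K$ of $2$-power index with $E'\otimes\Z_2=M_{i+1}\oplus F\oplus F'$. This completes the induction.
\end{proof}

\subsection{Odd primes}

Let $L/k$ be an admissible extension whose group is the cover $H$ of Lemma \ref{lem:FW}, and put $K=L^N$. Let $p$ be odd, and write $\Lambda=\Z_p[H]$, $R_n=\Lambda/p^n\Lambda$ and $R=R_1$. For a prime $v$ of $k$, let $U_v=\prod_{w\mid v}U_w$ be the product of the local unit groups of $L$.

\begin{lem}\label{lem:cheb}
\begin{itemize}
\item[(1)] Let $\kappa\colon E_L\to R$ be an $H$-homomorphism, and let $b$ be an element of a finite $p$-group quotient of $\cC_L$. There are infinitely many primes $v$, totally split in $L(\mu_p)$, such that some $w\mid v$ has Frobenius $b$ and the map $E_L\to U_v/U_v^p$ is identified with $\kappa$.
\item[(2)] Let $S$ be a finite set of primes that totally split in $L$. Any continuous $H$-homomorphisms $\prod_{w\mid v}L_w^\times\to R_n$ $(v\in S)$ are the components of a continuous $H$-homomorphism $\phi\colon\cC_L\to R_n$ that is unramified outside $S\cup\{v_*\}$. Here $v_*$ totally splits in $L(\mu_{p^n})$, has arbitrarily large residue characteristic, and $\phi$ induces $U_{v_*}/U_{v_*}^{p^n}\simeq R_n$.
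\end{itemize}
\end{lem}

\begin{proof}
Taking the coefficient of $1$ identifies $H$-homomorphisms to $R_n$ with homomorphisms to $\Z/p^n$. As $\mu_p\not\subseteq L$, the group $L^\times/L^{\times p^n}$ embeds in the corresponding group for $L(\mu_{p^n})$. By Kummer theory and Chebotarev's theorem, any homomorphism from a finite subgroup of $L^\times/L^{\times p^n}$ to $\Z/p^n$ is the power residue symbol at infinitely many primes $w$ lying over primes that totally split in $L(\mu_{p^n})$. This proves (1), since $L(\mu_p,\sqrt[p]{E_L})/L$ has no cyclic subextension of degree $p$.

For (2), enlarge $S$ by totally split primes, with trivial local maps, until the $S$-class group of $L$ is trivial. Choose $w_*$ whose residue symbol cancels the sum of the given local characters on $E_{L,S}$. These local characters then define a character of $\cC_L$, which corresponds to the required $\phi$.
\end{proof}

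Given $\phi$ as in (2), put $V=R_ne_p$, and let $L'$ be the class field of the surjection $\phi e_p\colon\cC_L\to V$. Since $V$ is cohomologically trivial, $\Gal(L'/k)\simeq V\rtimes H$. Put $k'=L'^H$ and $K'=L'^N=Kk'$. Then $L'/k'$ is again admissible with group $H$, and $r(k')=|V|\,r(k)$. We call the passage from $L/k$ to $L'/k'$ a \emph{$p$-step}.

For $\ell\ne p$, we have $\cE_{L',\ell}=\cE_{L,\ell}\oplus X$, where $X$ is torsion-free and $X^V=0$. By Lemma \ref{lem:invisible}(1) and a comparison of characters,
\begin{equation}\label{eq:other}
\cE_{K',\ell}\simeq\cE_{K,\ell}\oplus\Z_\ell[G]^{r(k')-r(k)}\qquad(\ell\ne p).
\end{equation}

We first make the $p$-rank of the class group small in comparison with the degree.

\begin{prop}\label{prop:small}
There is a constant $c$, depending only on $H$, such that whenever $r(k)\ge2|H|+4$ there is a $p$-step with $d_p(\Cl_{L'})\le c\,|V|$.
\end{prop}

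\begin{proof}
Choose $n\ge1$ with $p^n\ge\sum_{A\ \mathrm{simple}}\dim\Sel_\emptyset(A)$. Lemma \ref{lem:selmer}, with $\Omega=L(\mu_{p^n})$, gives a marked set $S$ that totally splits in $\Omega$, has at most $p^n$ elements, and satisfies $\dim\Sel_S(A)\le(|H|+1)\dim A$ for simple $A$. The exact sequence
\[
\Sel_S(A)\to\Hom_H(X_S,A)\to H^2(H,A)
\]
bounds the number of generators of $X_S$. Thus $\dim X_S\le c_0$, where $c_0$ depends only on $H$.

Choose $\phi$ so that, for each $v\in S$ and some $w\mid v$, it kills $\pi_v\in L_w^\times$ and maps $U_w$ onto $\Z/p^n\subseteq R_n$. Every prime above $S$ has ramification index $p^n$ in $L'/L$. So $L'$ has at most $|H||V|$ primes above $S$.

Let $\cP$ be the Galois group over $L$ of the maximal unramified abelian $p$-extension of $L'$ in which these primes split. A character $\cP\to\F_p$ kills the elements $\pi_v$ and is unramified outside $S\cup\{v_*\}$. Hence $\cP$ has $c_0+|H|$ generators. The $p$-part of the $S$-class group of $L'$ is a subgroup of index $|V|$ in $\cP$, so it has $(c_0+|H|)|V|$ generators by Schreier's formula. We may take $c=c_0+2|H|$.
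\end{proof}

The next proposition replaces the unit lattice by a prescribed sublattice, up to a free summand.

\begin{prop}\label{prop:odd}
Suppose that $\cE_{L,p}=D\oplus\Lambda^m$ with $m\ge d_p(\Cl_L)+2|H|$. Let $D'\subseteq D$ be a submodule such that $A=D/D'$ is zero or simple. Then there is a $p$-step with $V=Re_p$ such that
\[
\cE_{L',p}\simeq D'\oplus\Lambda^{m'},\qquad m'\ge d_p(\Cl_{L'})+2|H|.
\]
Moreover, $(\Cl_{L'})_p\oplus V\oplus A$ and $(\Cl_L)_p\oplus R^2$ have the same composition factors.
\end{prop}

\begin{proof}
For a set $S$ of primes of $k$, let $U^S\subseteq U_L$ consist of the unit id\`eles that are $p$-th powers above $S$. Let $B_S$ be the $p$-part of the finite group $J_L/L^\times U^S$.

Embed $A$ in $R$. By Lemma \ref{lem:cheb}(1), choose $v_0$ such that $\cE_{L,p}\to U_{v_0}/U_{v_0}^p$ has kernel $D'\oplus\Lambda^m$. Then $B_0=B_{\{v_0\}}$ is an extension of $(\Cl_L)_p$ by $R/A$. So the abelian group $B_0\oplus R$ has $m$ generators $(\alpha_i,\beta_i)$. For $1\le i\le m$, choose $w_i\mid v_i$ with Frobenius $\alpha_i$ in $B_0$ such that $\cE_{L,p}\to U_{v_i}/U_{v_i}^p$ is the $i$-th coordinate of $\Lambda^m$ modulo $p$. Fix $w_0\mid v_0$. By Lemma \ref{lem:cheb}(2), choose $\phi\colon\cC_L\to R$ that maps $U_{w_i}$ onto $\F_p\subseteq R$ for $0\le i\le m$, and maps a uniformizer at $w_i$ to $\beta_i$ for $i\ge1$. This defines the $p$-step. Put $S=\{v_0,\dots,v_m,v_*\}$.

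By the choice of $v_1,\dots,v_m$, the kernel of $B_S\to B_0$ is generated by the image of $U_{v_*}$. Hence this map and $\phi$ give $B_S\simeq B_0\oplus R$. Let $\cP$ be the Galois group over $L$ of the Hilbert $p$-class field of $L'$. All primes above $S$ have ramification index $p$ in $L'/L$, so $\cP^{\mathrm{ab}}=B_S$.

Consider the commutator pairing $B_S\times B_S\to[\cP,\cP]/[\cP,[\cP,\cP]]$. It vanishes on $B_0\times B_0$, because $B_0$ lies in the image of the abelian subgroup $(\Cl_{L'})_p$. The decomposition groups in $\cP$ are abelian, because their inertia subgroups have order at most $p$. Using the prime $hw_i$, for $h\in H$, we see that the pairing vanishes on $(0,h)$ and $h(\alpha_i,\beta_i)$. For fixed $h$ the latter elements generate $B_S$. So the pairing vanishes on $R\times B_S$ too, and $\cP$ is abelian. The norm therefore gives an exact sequence
\begin{equation}\label{eq:class}
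0\to(\Cl_{L'})_p\to B_S\to V\to0.
\end{equation}
This proves the last assertion and shows that $d_p(\Cl_{L'})\le m$.

Put $E^S=E_L\cap U^S$. Reciprocity for $\phi$ shows that the condition at $v_*$ follows from the others, so $(E^S)_p=D'\oplus p\Lambda^m$. The norm gives a commutative diagram of $H$-modules with exact rows
\[
\minCDarrowwidth14pt
\begin{CD}
0@>>>E_{L'}@>>>U_{L'}@>>>\cC_{L'}@>>>\Cl_{L'}@>>>0\\
@.@VVV@VVV@VVV@VVV\\
0@>>>E^S@>>>U^S@>>>\cC_L@>>>J_L/L^\times U^S@>>>0.
\end{CD}
\]
The modules $U_{L'}$ and $U^S$ are cohomologically trivial, since $L'/k'$ and $L/k$ are unramified and $S$ totally splits in $L$. The third vertical map preserves the fundamental class, since its composite with inflation to $V\rtimes H$ is the corestriction. By Tate's theorem, it induces isomorphisms on the Tate cohomology of all subgroups of $H$. By \eqref{eq:class}, so does the $p$-part of the fourth map. Hence so does $\cE_{L',p}\to(E^S)_p$.

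Add a free module to the source to make this last map surjective. Its kernel is then a cohomologically trivial lattice, so it splits off, and it is free by characters. Krull--Schmidt gives $\cE_{L',p}\simeq D'\oplus\Lambda^{m'}$ with $m'=m+(|V|-1)r(k)\ge m+2|H|$.
\end{proof}

\subsection{The projective class}

\begin{prop}\label{prop:class}
Suppose that $p\nmid2|G|$. For any $p$-step, $E_{K'}/E_K$ is a projective $\Z[G]$-module, and
\[
[E_{K'}/E_K]=[(\Cl_{L'})_p^N]-[(\Cl_L)_p^N]-[\Z/|V|\Z]\quad\text{in }\Cl(\Z[G]).
\]
\end{prop}

\begin{proof}
The quotient is projective at each $\ell\ne p$ by Lemma \ref{lem:invisible}(1). It has no $p$-torsion because $\mu_p\not\subseteq L'$. So it is projective.

Put $\Gamma=V\rtimes H$. Consider homomorphisms $f\colon X\to X'$ of finitely generated $\Z[\Gamma]$-modules, with $V$ acting trivially on $X$, that induce $X[1/p]\simeq X'^V[1/p]$. By Lemma \ref{lem:invisible}(2), the kernel and cokernel of $f^N\colon X^N\to X'^N$ are cohomologically trivial over $G$. Put
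\[
c(f)=[\coker f^N]-[\ker f^N].
\]
This is additive in short exact sequences $0\to f_1\to f_2\to f_3\to0$. Indeed, the cokernels $Q$ of $X_2^N\to X_3^N$ and $Q'$ of $X_2'^N\to X_3'^N$ are finite of order prime to $p$. The map $Q\to Q'$ is injective, and its cokernel has class zero by Lemma \ref{lem:invisible}(2). Additivity now follows from the snake lemma, and it extends to longer exact sequences by splicing.

We record three values of $c$.
\begin{itemize}
\item[(i)] If $f$, as an $H$-homomorphism, is induced from the trivial subgroup, then $c(f)=0$.
\item[(ii)] If $X$ and $X'$ are finite, then $c(f)=[X_p'^N]-[X_p^N]$ by Lemma \ref{lem:invisible}(2).
\item[(iii)] If $A$ is cohomologically trivial over $\Gamma$, then $c(A^V\to A)=0$. For free $A$ this is (i). For projective $A$, take a free submodule of index prime to $p$ and use (ii). In general, take a projective resolution of length one.
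\end{itemize}

Choose $\Sigma$ as in \eqref{eq:tate} for $L'/k$, with trivial $\Sigma$-class group for $L$ as well. We can do so using only places that totally split in $L$. Taking $V$-invariants, and using $A_V\simeq A^V$ and $B_V\simeq B^V$, we obtain a sequence
\[
0\to E_{L,\Sigma}\to A^V\to B^V\to\Z[\Sigma_L]\to\Z\to0.
\]
It is exact, because the inertia groups generate $V$ and so $H_1(V,\Z[\Sigma_{L'}])\to H_1(V,\Z)$ is surjective. It maps to the sequence \eqref{eq:tate} for $L'$ by inclusions on the first three terms and by the norm element of $V$ on the last two. By (i) and (iii),
\[
c(E_{L,\Sigma}\to E_{L',\Sigma})=-[\Z/|V|\Z].
\]
Finally, compare the exact sequence $0\to E_L\to E_{L,\Sigma}\to I_{L,\Sigma}\to\Cl_L\to0$ with its analogue for $L'$, where $I_{L,\Sigma}$ is the group of ideals supported above $\Sigma$. The formula follows from (i) and (ii).
\end{proof}

\begin{cor}\label{cor:odd}
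There is $r_0$, depending only on $H$ and $\rho$, such that the following hold whenever $r(k)\ge r_0$ and $p$ is odd.
\begin{itemize}
\item[(1)] A finite sequence of $p$-steps leads to a field $K'$ for which $\cE_{K',p}$ is the direct sum of $C_p$ and a free module.
\item[(2)] If $p\nmid|G|$ and $T$ is a $G$-module of finite $p$-power order, then a nonempty finite sequence of $p$-steps leads to a field $K'$ with $[E_{K'}/E_K]=-[T]$.
\end{itemize}
\end{cor}

\begin{proof}
Begin with the $p$-step of Proposition \ref{prop:small}. Since $r(k')\ge r_0|V|$ and $d_p(\Cl_{L'})\le c|V|$, Lemma \ref{lem:free} shows that, for large $r_0$,
\[
\cE_{L',p}=D\oplus\Lambda^m,\qquad m=d_p(\Cl_{L'})+2|H|,\qquad r(k')-m\ge\rho+1.
\]
We can now apply Proposition \ref{prop:odd} any number of times.

(1) Choose a lattice in $(D\otimes\Q_p)^N$ that is the direct sum of $C_p$ and a free $\Z_p[G]$-module. Add to it any $H$-lattice spanning the complementary submodule of $D\otimes\Q_p$, and scale the sum into $D$. Descend to this sublattice along a chain with simple quotients, and take $N$-invariants.

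(2) Let $\Cl_p\subseteq\Cl(\Z[G])$ be generated by the classes of the simple $\F_p[G]$-modules. By Proposition \ref{prop:class}, the first step contributes an element of $\Cl_p$. As $p\nmid|H|$, every sublattice of finite index in $D$ has $\Lambda$ as a direct summand. So in each later step we may take for $A$ either zero or any simple $\F_p[G]$-module. By Propositions \ref{prop:odd} and \ref{prop:class}, that step contributes
\[
-[A]-[V^N]-[\Z/|V|\Z],\qquad V=Re_p.
\]
As $A$ varies, these elements generate the finite group $\Cl_p$, and hence generate it as a semigroup. Since $[T]\in\Cl_p$, the assertion follows.
\end{proof}

It remains to combine the three kinds of base change.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:start} to the fibre product of $H$ and $\Phi/\cR_2$ over $G$, with $r(k)$ large. After the base changes of Corollary \ref{cor:two}, we have an admissible $H$-extension $L/k$ such that $K=L^N$ has the required structure at $2$. Apply Corollary \ref{cor:odd}(1) to each odd prime dividing $|G|$ in turn. By \eqref{eq:other}, each application changes the completions at the other primes only by free summands.

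Thus $E_K$ and $C'=C\oplus\Z[G]^{r(k)-\rho}$ now have isomorphic completions at all primes dividing $2|G|$. Approximating these isomorphisms gives an exact sequence
\[
0\to C'\to E_K\to T\to0
\]
with $T$ finite of order prime to $2|G|$. Choose an exact sequence $0\to Q\to\Z[G]^j\to T\to0$. Then $Q$ is projective and $[Q]=-[T]$. The fibre product of $E_K$ and $\Z[G]^j$ over $T$ is an extension of $\Z[G]^j$ by $C'$, which splits. It is also an extension of $E_K$ by $Q$. This extension splits at the primes $p$ dividing $2|G|$ because $T_p=0$, and at all other primes because $\cE_{K,p}$ is projective. Hence it splits, and
\[
E_K\oplus Q\simeq C'\oplus\Z[G]^j.
\]

Now apply Corollary \ref{cor:odd}(2) to each primary part of $T$, and then repeatedly to the zero module. We reach an admissible $G$-extension $K'/k'$ for which $E_{K'}/E_K$ is projective of class $[Q]$ and of rank at least $j+2$. This module is the direct sum of $Q$ and a free module. Therefore
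\[
E_{K'}\simeq E_K\oplus(E_{K'}/E_K)\simeq C\oplus\Z[G]^{\oplus s}
\]
for some $s\ge0$.
\end{proof}

\section{Variants}\label{sec:variants}

\subsection{Prescribed completions}

The $p$-adic statement of \cite{KO} extends to all finite groups, to $p=2$, and to several primes at once.

\begin{prop}\label{prop:padic}
Let $G$ be a finite group. For each $p$ in a finite set of primes, let $C^{(p)}$ be a $\Z_p[G]$-lattice such that $(C^{(p)}\otimes\Q_p)\oplus\Q_p$ is free over $\Q_p[G]$. Then there is a single unramified $G$-extension $K/k$ such that, for all these $p$,
\[
(E_K/\mu(K))\otimes\Z_p\simeq C^{(p)}\oplus\Z_p[G]^{\oplus s_p}
\]
for some $s_p\ge0$.
\end{prop}

\begin{proof}
After adding free summands, we may regard the $C^{(p)}$ as full lattices in the completions of one $\Q[G]$-module $M$ with $M\oplus\Q$ free. Some $\Z[G]$-lattice in $M$ has these completions, and Corollary \ref{cor:lattice} applies to it.
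\end{proof}

\subsection{Realization without a free summand}

The statement obtained from Corollary \ref{cor:lattice} by requiring $s=0$ is false.

\begin{prop}\label{prop:s0}
Let $G$ be cyclic of order $23$, acting through a faithful character on a non-principal ideal $\mathfrak a$ of $\Z[\mu_{23}]$. Then $\mathfrak a$ satisfies \eqref{H}, but no unramified $G$-extension $K/k$ has $E_K/\mu(K)\simeq\mathfrak a$.
\end{prop}

\begin{proof}
We have $(\mathfrak a\otimes\Q)\oplus\Q\simeq\Q[G]$. If $K/k$ existed, then $k$ would have just one archimedean place. Since $\Q$ has no nontrivial unramified extension, $k$ would be imaginary quadratic. Complex conjugation inverts $\Cl_k$, so $K/\Q$ would be dihedral. An involution in $\Gal(K/\Q)$ would then give an isomorphism $\mathfrak a\simeq\overline{\mathfrak a}$ of $\Z[\mu_{23}]$-modules. This is impossible, because the class group of $\Q(\mu_{23})$ has order $3$ and complex conjugation acts on it by inversion.
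\end{proof}

\end{document}
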